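\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{bm}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}

\title{Packing element-disjoint Steiner forests by trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a graph with a set $T$ of terminals divided into groups, each of which is $k$-element-connected. Chekuri and Korula~\cite{CK} found $\Omega(k/(\log |T|\log m))$ element-disjoint Steiner forests, where $m$ is the number of groups, and $\Omega(k)$ of them in planar graphs. They left three problems open: to remove the factor $\log m$, to extend the linear bound to graphs excluding a minor, and to allow vertex capacities in planar graphs. We solve all three. There are always $\Omega(k/\log|T|)$ such forests, and there are $\Omega(k/c)$ of them if every simple minor of the graph has at most $c$ edges per vertex. Both results hold with arbitrary vertex capacities, and in that generality both are best possible up to a constant factor. The second one rests on a theorem that trims a hypergraph to rank three while keeping the groups well connected.
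\end{abstract}

\section{Introduction}

It has been known since the work of Nash-Williams~\cite{NW} and Tutte~\cite{Tu} that edge-connectivity $2t$ guarantees $t$ edge-disjoint spanning trees. Kriesell~\cite{Kr} conjectured the same for trees that only have to contain a given set of terminals. Lau proved this up to a constant factor~\cite{L1}, and extended the result to Steiner forests~\cite{L2}, where several groups of terminals have to be connected separately. The situation is different if the trees may share terminals but no other vertex. Cheriyan and Salavatipour~\cite{CS} showed that for such element-disjoint Steiner trees a logarithmic factor is both necessary and sufficient. Chekuri and Korula~\cite{CK} then took up element-disjoint Steiner forests. Their bound for general graphs contains a second logarithmic factor, while their linear bounds cover graphs of bounded genus or treewidth. They asked whether the second logarithm can be avoided, whether a linear bound holds for every excluded minor, and whether it holds in planar graphs with vertex capacities. The purpose of this paper is to answer these questions, which to our knowledge have remained open, in the affirmative.

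Our approach to the last two questions is taken from Hoppenot, Martin and Szigeti~\cite{HMS}. To pack hyperforests, they remove vertices from the hyperedges one at a time while preserving two families of inequalities. They show by uncrossing tight inequalities that this trimming never gets stuck, and they conclude with a packing theorem for graphs. We follow the same plan with cut inequalities and degree inequalities, and we trim until every non-terminal vertex has degree at most three. At that point edge-disjoint Steiner forests can be taken element-disjoint, so Lau's theorem applies. The excluded minor is needed only to show that the inequalities can be satisfied at the start.

For the first question we keep the induction of Chekuri and Korula and improve its main step. We show that a hypergraph on $n$ vertices whose degrees exceed $10t\log n$ has an induced subhypergraph, on at least two vertices, that contains $t$ disjoint connected spanning subhypergraphs.

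Two choices deserve a comment. First, we put capacities on vertices only. Nothing is lost by this, since the capacity of an edge can be carried by a vertex subdividing it. Second, we treat capacities explicitly. In a general graph a vertex of capacity $u$ can be replaced by $u$ copies, but this operation turns a star into a complete bipartite graph. Thus for planar graphs the capacitated problem does not reduce in this way to the uncapacitated one.

Section~\ref{def} fixes the terminology and Section~\ref{prelim} collects the tools. Earlier packing theorems are recalled in Section~\ref{prior}. Our theorems are stated in Section~\ref{new} and proved in Section~\ref{proofs}.

\section{Definitions}\label{def}

\subsection{General definitions}

All logarithms are in base $2$. For a function $x$ on a finite set and a subset $A$ of that set, we write $\bm{x(A)}=\sum_{a\in A}x(a)$. For a partition $\mathcal P$ and a set $Z$, let $\bm{\mathcal P_Z}$ be the family of members of $\mathcal P$ that meet $Z$. A partition is a \textit{coarsening} of $\mathcal P$ if each of its members is a union of members of $\mathcal P$. A family of sets is \textit{laminar} if any two of its members are disjoint or comparable. The \textit{children} of a member are the maximal members properly contained in it.

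\subsection{Graphs and hypergraphs}

Graphs may have parallel edges but no loops. Let $G=(V,E)$ be a graph, $A\subseteq E$ and $X\subseteq V$. The set of edges of $A$ with exactly one end in $X$ is $\bm{\delta_A(X)}$ and its size is $\bm{d_A(X)}$. We omit the subscript when $A=E$. We call $G$ \textit{$c$-sparse} if, for every $p$, every simple minor of $G$ on $p$ vertices has at most $cp$ edges. Planar graphs are $3$-sparse, and graphs with no $K_h$-minor are $O(h\sqrt{\log h})$-sparse~\cite{Ko,Th}. For $c\ge 2$, subdividing edges preserves $c$-sparsity.

Let $\mathcal G=(V,\mathcal E)$ be a hypergraph, in which hyperedges may be repeated. Its \textit{rank} is the largest size of a hyperedge. For $\mathcal F\subseteq\mathcal E$, the number of hyperedges of $\mathcal F$ that meet both $X$ and $V-X$ is $\bm{d_{\mathcal F}(X)}$. To \textit{trim} $\mathcal G$ is to replace each hyperedge by one of its subsets. This amounts to deleting edges from the bipartite incidence graph of $\mathcal G$.

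\subsection{Packing}

An \textit{instance} $(G,\mathcal T,u)$ consists of a graph $G=(V,E)$, a family $\bm{\mathcal T}$ of disjoint non-empty subsets of $V$ with union $\bm T$, and a \textit{capacity} function $u:V-T\to\mathbb Z_{>0}$. The members of $\mathcal T$ are the \textit{groups} and the vertices of $T$ are the \textit{terminals}. A group may consist of a single vertex. Such a vertex can be used freely but does not have to be connected to anything.

A set $X\subseteq V$ \textit{splits} $\mathcal T$ if some group meets both $X$ and $V-X$. In a graph or a hypergraph, $\mathcal T$ is \textit{$k$-edge-connected} if $d(X)\ge k$ for every $X$ that splits $\mathcal T$. A \textit{Steiner forest} is a forest of $G$ in which each group lies in one connected component. A \textit{separator} is a set $C\subseteq V-T$ such that $G-C$ has no Steiner forest. The instance is \textit{$k$-element-connected} if
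\begin{equation}\label{elem}
u(C)\ge k\qquad\text{for every separator } C.
\end{equation}

A \textit{packing} of $t$ Steiner forests is a list of $t$ Steiner forests such that each $v\in V-T$ belongs to at most $u(v)$ of them. Every Steiner forest meets every separator, so only a $t$-element-connected instance can have such a packing. When $u\equiv1$ and $T$ is a stable set, the forests of a packing share neither an edge nor a non-terminal vertex, that is, they are \textit{element-disjoint}. In that case, by Menger's theorem, \eqref{elem} says that any two vertices of a group are joined by $k$ element-disjoint paths.

\section{Preliminary results}\label{prelim}

We begin with the only property of sparse graphs that we use. Note that the set $U$ below may meet the sets $B_i$.

\begin{Lemma}\label{minorlemma}
Let $G=(V,E)$ be a $c$-sparse graph, $B_1,\dots,B_q$ disjoint vertex sets that induce connected subgraphs, and $U\subseteq V$. For $v\in U$, let $n(v)$ be the number of sets $B_i$ that contain a neighbour of $v$. Then
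\[
n(U)\le 2cq+(2c+1)|U|.
\]
\end{Lemma}

\begin{proof}
Complete $B_1,\dots,B_q$ to a partition of $V$ by singletons, and colour each member red or blue, uniformly and independently. Form a minor of $G$ by contracting the red sets $B_i$, keeping the blue vertices of $U$ and deleting all other vertices. Its expected number of vertices is $(q+|U|)/2$. If $v\in U-B_i$ has a neighbour in $B_i$, then $v$ and $B_i$ become adjacent vertices of the minor with probability $1/4$. There are at least $n(U)-|U|$ such pairs. Hence $(n(U)-|U|)/4\le c(q+|U|)/2$.
\end{proof}

The following result is known as the Reduction Lemma.

\begin{thm}[Chekuri, Korula \cite{CK}]\label{reduction}
Let $G$ be a graph, $T$ a set of terminals and $e$ an edge between two non-terminal vertices. In at least one of the graphs $G-e$ and $G/e$, the maximum number of element-disjoint paths between $a$ and $b$ is the same as in $G$ for all distinct $a,b\in T$.
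\end{thm}

We use uncrossing in the following form.

\begin{thm}[Jain \cite{Ja}]\label{jain}
Let $G=(V,E)$ be a graph with a family $\mathcal T$ of groups, $\lambda\in\mathbb Z_{>0}$, and $F$ and $A$ disjoint subsets of $E$. Let $f(X)=\lambda$ if $X$ splits $\mathcal T$ and $f(X)=0$ otherwise. Suppose that $x:A\to\mathbb R_{>0}$ satisfies
\begin{equation}\label{cutineq}
x(\delta_A(X))+d_F(X)\ge f(X)\qquad\text{for every }X\subseteq V,
\end{equation}
and call $X$ tight if equality holds. Then there is a laminar family $\mathcal L$ of tight sets such that the incidence vectors of the sets $\delta_A(X)$, $X\in\mathcal L$, form a basis of the space spanned by the incidence vectors of all $\delta_A(X)$ with $X$ tight.
\end{thm}

Finally, we recall the \textit{growth process} for Steiner forests. Let $G=(V,E)$ have a Steiner forest and let $\ell:E\to\mathbb R_{\ge0}$. The process maintains a partition of $V$, initially into singletons, and a function $r$ on $V$, initially zero. A member of the partition is \textit{active} if it splits $\mathcal T$. If an edge $ab$ joins an active member to another member and $r(a)+r(b)=\ell(ab)$, then these two members are merged, which takes no time. If there is no such edge, time runs and $r(a)$ increases at unit speed for every vertex $a$ of every active member. The process stops when no member is active. At all times, the members induce connected subgraphs and
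\begin{equation}\label{dualfeas}
r(a)+r(b)\le\ell(ab)\qquad\text{for every edge $ab$ between two different members.}
\end{equation}

\begin{thm}[Agrawal, Klein, Ravi \cite{AKR}; Goemans, Williamson \cite{GW}]\label{growth}
Let $q(\theta)$ be the number of active members at time $\theta$ in the growth process. Then $G$ has a Steiner forest of total length at most $2\int_0^\infty q(\theta)\,d\theta$.
\end{thm}

\section{Prior results}\label{prior}

For edge-disjoint Steiner forests, linear connectivity is enough. This is due to Lau. Zeng recently re-examined the extension theorem on which Lau's argument rests and gave a proof with a somewhat larger constant. The value of the constant plays no role here.

\begin{thm}[Lau \cite{L2}; see also Zeng \cite{Ze}]\label{lau}
There is an absolute constant $\bm\gamma\in\mathbb Z_{>0}$ such that, for every $t\in\mathbb Z_{>0}$, a graph in which $\mathcal T$ is $\gamma t$-edge-connected has $t$ edge-disjoint Steiner forests.
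\end{thm}

In hypergraphs of bounded rank, a linear bound is known when all the vertices form a single group.

\begin{thm}[Frank, Kir\'aly, Kriesell \cite{FKK}]\label{fkk}
An $rt$-edge-connected hypergraph of rank at most $r$ has $t$ hyperedge-disjoint connected spanning subhypergraphs.
\end{thm}

In the next two theorems, $u\equiv 1$ and $T$ is stable.

\begin{thm}[Cheriyan, Salavatipour \cite{CS}; see also \cite{CCV}]\label{cs}
A $k$-element-connected instance with a single group has $\Omega(k/\log|T|)$ element-disjoint Steiner trees.
\end{thm}

\begin{thm}[Chekuri, Korula \cite{CK}]\label{ck}
A $k$-element-connected instance with $m\ge2$ groups has
\begin{enumerate}[label=(\alph*)]
\item $\Omega(k/(\log|T|\log m))$ element-disjoint Steiner forests,
\item $\Omega(k)$ element-disjoint Steiner forests if the graph is planar.
\end{enumerate}
\end{thm}

Chekuri and Korula also obtained linear bounds for fixed genus and for fixed treewidth. For a single group, a linear bound is known for every excluded minor~\cite{ACJ,CK}. With vertex capacities, the work of Demaine, Hajiaghayi and Klein~\cite{DHK} on node-weighted Steiner forests yields a packing of size $\Omega(k)$ in planar graphs, but only a fractional one.

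\section{New results}\label{new}

Throughout, $t$ is a positive integer. Our first result removes the dependence on the number of groups from Theorem~\ref{ck}(a).

\begin{thm}\label{general}
A $k$-element-connected instance with $k>10t\log|T|$ has a packing of $t$ Steiner forests.
\end{thm}

For a single group, Theorem~\ref{general} gives Theorem~\ref{cs}. It is proved in Subsection~\ref{pfgeneral} from the following statement about hypergraphs, which is proved in Subsection~\ref{pfpiece}.

\begin{thm}\label{piece}
Let $(V,\mathcal E)$ be a hypergraph with $V\ne\emptyset$ such that $d_{\mathcal E}(v)>10t\log|V|$ for every $v\in V$. Then there is a set $X\subseteq V$ with $|X|\ge2$ such that the hyperedges contained in $X$ include $t$ disjoint families, each forming a connected hypergraph on $X$.
\end{thm}

Our main result concerns sparse graphs, and we reach it in three steps. The first step is the trimming theorem.

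\begin{thm}\label{trim}
Let $G=(V,E)$ be a graph with a family $\mathcal T$ of groups and let $\lambda\in\mathbb Z_{>0}$. Suppose that some $x:E\to[0,1]$ satisfies
\begin{alignat*}{2}
x(\delta(X))&\ge\lambda\qquad&&\text{for every $X$ that splits $\mathcal T$},\\
x(\delta(v))&\le 1/4&&\text{for every }v\in V-T.
\end{alignat*}
Then $G$ has a spanning subgraph in which $\mathcal T$ is $\lambda$-edge-connected and every non-terminal vertex has degree at most $3$.
\end{thm}

Theorem~\ref{trim} is proved in Subsection~\ref{pftrim}. Combined with Theorem~\ref{lau}, it gives the second step, a sufficient condition for a packing that is valid in all graphs.

\begin{thm}\label{round}
An instance $(G,\mathcal T,u)$ has a packing of $t$ Steiner forests if some $x:E\to\mathbb R_{\ge0}$ satisfies
\begin{alignat}{2}
x(\delta(X))&\ge\gamma t\qquad&&\text{for every $X$ that splits $\mathcal T$},\label{r1}\\
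x(\delta(v))&\le u(v)/4\qquad&&\text{for every }v\in V-T.\label{r2}
\end{alignat}
\end{thm}

One consequence is an extension of Theorem~\ref{fkk}, up to a constant factor, to arbitrary families of groups. For $r=2$ it is Theorem~\ref{lau} with a larger constant.

\begin{thm}\label{rank}
If $\mathcal T$ is $4\gamma rt$-edge-connected in a hypergraph of rank at most $r$, then there are $t$ hyperedge-disjoint spanning subhypergraphs in each of which every group lies in one connected component.
\end{thm}

Theorems~\ref{round} and~\ref{rank} are proved in Subsection~\ref{pfround}. The third step, proved in Subsection~\ref{pffrac}, provides the vector that Theorem~\ref{round} asks for.

\begin{thm}\label{frac}
Let $(G,\mathcal T,u)$ be a $k$-element-connected instance such that $G$ is $c$-sparse, $u\le t$ and $k>2ct$. Then some convex combination $z$ of incidence vectors of edge sets of Steiner forests satisfies
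\[
z(\delta(v))\le\frac{8(c+1)}{k-2ct}\,u(v)\qquad\text{for every }v\in V-T.
\]
\end{thm}

We can now state the main result, which is proved in Subsection~\ref{pfmain}.

\begin{thm}\label{main}
Let $c\ge1$ and let $(G,\mathcal T,u)$ be a $k$-element-connected instance such that $G$ is $c$-sparse. If $k\ge66\gamma ct$, then the instance has a packing of $t$ Steiner forests.
\end{thm}

For $u\equiv1$, Theorem~\ref{main} extends Theorem~\ref{ck}(b) to every proper minor-closed class. For $c=3$, it solves the capacitated planar problem.
\medskip

A single example shows that Theorems~\ref{general} and~\ref{main} can be improved by constant factors only. Let $p\ge2$ and take a set $N$ of $2p$ non-terminal vertices, each of capacity $s$. For each $p$-subset of $N$ add a terminal adjacent to exactly that subset, and put all terminals in one group. Deleting fewer than $p$ vertices of $N$ leaves a connected graph, so the instance is $k$-element-connected with $k=ps$. A Steiner forest meets every $p$-subset of $N$, so it uses at least $p+1$ vertices of $N$. A packing therefore has fewer than $2s=2k/p$ members. On the other hand, $\log|T|\le2p$, and the graph is $2p$-sparse because each of its minors has a vertex cover of size at most $2p$.

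\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{piece}}\label{pfpiece}

The random colouring below is analysed as in C\u alinescu, Chekuri and Vondr\'ak~\cite{CCV}, but separately on each level of a chain of partitions, in the spirit of Bencz\'ur and Karger~\cite{BK}.

\begin{proof}
Let $n=|V|$ and let $\bm X$ be an inclusion-wise minimal non-empty set such that
\begin{equation}\label{threshold}
d_{\mathcal E}(X)\le10t\log(n/|X|).
\end{equation}
It exists because $V$ satisfies \eqref{threshold}, and $|X|\ge2$ by the assumption on the degrees. Let $\bm{\mathcal F}$ be the family of non-empty hyperedges contained in $X$. For a partition $\mathcal P$ of $X$, put
\[
\bm{\pi(\mathcal P)}=\sum_{Z\in\mathcal F}(|\mathcal P_Z|-1).
\]

\begin{cl}\label{clpart}
Every partition $\mathcal P$ of $X$ satisfies $\pi(\mathcal P)\ge5t|\mathcal P|\log|\mathcal P|$.
\end{cl}

\begin{proof}
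We may suppose that $|\mathcal P|\ge2$. Let $Y\in\mathcal P$. A hyperedge that is counted in $d_{\mathcal E}(Y)$ and is not in $\mathcal F$ is counted in $d_{\mathcal E}(X)$. Hence, by \eqref{threshold} and the minimality of $X$,
\[
d_{\mathcal F}(Y)\ge d_{\mathcal E}(Y)-d_{\mathcal E}(X)>10t\log(|X|/|Y|).
\]
Since $j-1\ge j/2$ for $j\ge2$, the concavity of the logarithm gives
\[
\pi(\mathcal P)\ge\frac12\sum_{Y\in\mathcal P}d_{\mathcal F}(Y)\ge5t\sum_{Y\in\mathcal P}\log(|X|/|Y|)\ge5t|\mathcal P|\log|\mathcal P|.\qedhere
\]
\end{proof}

Choose an integer $J\ge1$ with $\log|X|\le2^J$ and let $\mathcal P_J$ be the partition of $X$ into singletons. For $j=J-1,\dots,0$, let $\bm{\mathcal P_j}$ minimize $\pi(\mathcal P)-5t2^j|\mathcal P|$ over all coarsenings $\mathcal P$ of $\mathcal P_{j+1}$. Comparing $\mathcal P_j$ with $\{X\}$, we get $\pi(\mathcal P_j)\le5t2^j(|\mathcal P_j|-1)$. By Claim~\ref{clpart}, this implies $\log|\mathcal P_j|<2^j$. Therefore
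\begin{equation}\label{sizes}
\mathcal P_0=\{X\}\qquad\text{and}\qquad|\mathcal P_{j+1}|\le4^{2^j}\quad\text{for }0\le j<J.
\end{equation}

Let $\mathcal R\subseteq\mathcal F$ and $0\le j<J$. Denote by $\bm{\mathcal Q_j(\mathcal R)}$ the finest coarsening of $\mathcal P_{j+1}$ in which each set $Z\cap Y$, for $Z\in\mathcal R$ and $Y\in\mathcal P_j$, is contained in one member. As $\mathcal P_j$ is a coarsening of $\mathcal Q_j(\mathcal R)$, the integer $\bm{g_j(\mathcal R)}=|\mathcal Q_j(\mathcal R)|-|\mathcal P_j|$ is non-negative. If $g_j(\mathcal R)=0$ for all $j$, then downward induction on $j$ shows that each member of $\mathcal P_j$ lies in one connected component of $(X,\mathcal R)$. By \eqref{sizes}, the hypergraph $(X,\mathcal R)$ is then connected.

\begin{cl}\label{cldecay}
Let $\mathcal R$ contain each hyperedge of $\mathcal F$ independently with probability $p$, and let $\varphi_j(p)$ be the expectation of $g_j(\mathcal R)$. Then $\varphi_j(p)\le(4e^{-5tp})^{2^j}$.
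\end{cl}

\begin{proof}
Fix $\mathcal R$ and write $\mathcal Q=\mathcal Q_j(\mathcal R)$. Adding a hyperedge $Z$ to $\mathcal R$ decreases $g_j$ by exactly $|\mathcal Q_Z|-|(\mathcal P_j)_Z|$. By the choice of $\mathcal P_j$, it follows that
\[
\sum_{Z\in\mathcal F}\bigl(g_j(\mathcal R)-g_j(\mathcal R+Z)\bigr)=\pi(\mathcal Q)-\pi(\mathcal P_j)\ge5t2^jg_j(\mathcal R).
\]
Since $g_j(\mathcal R-Z)\ge g_j(\mathcal R)$, we obtain
\[
-\varphi_j'(p)=\sum_{Z\in\mathcal F}\mathbb E\bigl[g_j(\mathcal R-Z)-g_j(\mathcal R+Z)\bigr]\ge5t2^j\varphi_j(p).
\]
The claim follows, because $\varphi_j(0)\le4^{2^j}$ by \eqref{sizes}.
\end{proof}

Colour the hyperedges of $\mathcal F$ with $2t$ colours, uniformly and independently. We have $4e^{-5/2}<1/3$. Thus, by Claim~\ref{cldecay} with $p=1/(2t)$ and Markov's inequality, a given colour class fails to be connected on $X$ with probability at most $\sum_{j\ge0}3^{-2^j}<1/2$. The expected number of connected classes exceeds $t$, and the theorem follows.
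\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{pfgeneral}

The reductions in this proof are those of~\cite{CK}.

\begin{proof}
Call a set $S\subseteq V-T$ \textit{connecting} if $G[T\cup S]$ has a Steiner forest. We have to find $t$ connecting sets such that each $v\in V-T$ lies in at most $u(v)$ of them. We may suppose that $k$ is an integer.

Replace each non-terminal vertex $v$ by $u(v)$ copies of capacity one, joining each copy of $v$ to all copies of the neighbours of $v$. If $C$ is a separator of the new instance, then the vertices all of whose copies lie in $C$ form a separator of the old one, so \eqref{elem} is preserved. Next replace each edge between two terminals by $k$ paths of length two through new vertices of capacity one. This also preserves \eqref{elem}. In both cases a packing in the new instance gives one in the old instance. Hence we may assume that $u\equiv1$ and that $T$ is stable. For such instances we use induction on $|T|$ and, for fixed $|T|$, on $|E|$. There is nothing to prove if $|T|\le1$.
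\medskip

Suppose first that some group is a singleton $\{a\}$. Delete $a$ and turn its set of neighbours, all of which are non-terminal, into a clique. This changes neither the connecting sets nor the separators, so we are done by induction.

Suppose next that some edge joins two non-terminal vertices. By Theorem~\ref{reduction}, it can be deleted or contracted without violating \eqref{elem}. Disjoint connecting sets of the resulting instance give disjoint connecting sets of $G$, so we are again done by induction.
\medskip

In the remaining case, $G$ is bipartite with colour classes $T$ and $V-T$, and every group has at least two vertices. Let $\mathcal E$ be the family of the neighbourhoods of the non-terminal vertices. For $a\in T$, the non-terminal vertices adjacent to $a$ and to some other terminal form a separator. Hence $d_{\mathcal E}(a)\ge k>10t\log|T|$, and Theorem~\ref{piece} applies to $(T,\mathcal E)$. It gives a set $X\subseteq T$ with $|X|\ge2$ and the following property. If $\bm N$ is the set of non-terminal vertices all of whose neighbours are in $X$, then there are disjoint sets $S_1,\dots,S_t\subseteq N$ such that each $G[X\cup S_i]$ is connected.

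Form a new instance by deleting $N$, identifying $X$ to a single terminal, and merging all groups that meet $X$. If a set of non-terminal vertices disjoint from $N$ is not a separator of the old instance, then it is not a separator of the new one, since the merged groups share a terminal. So the new instance is $k$-element-connected. It has fewer terminals, hence by induction it has disjoint connecting sets $S_1',\dots,S_t'$. As $G[X\cup S_i]$ is connected, the sets $S_i\cup S_i'$ are disjoint connecting sets of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{trim}}\label{pftrim}

To show that the trimming can always be continued, we count edge ends at a vertex of a polytope. This is the iterated relaxation method of Lau, Naor, Salavatipour and Singh~\cite{LNSS}, see also~\cite{LV,EV}, applied here with degree bounds smaller than one.

\begin{proof}
Let $f$ be as in Theorem~\ref{jain}. Consider the triples $(F,A,W)$, where $F$ and $A$ are disjoint subsets of $E$ and $W\subseteq V-T$, such that
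\begin{enumerate}[label=(\roman*)]
\item no edge of $F$ has an end in $W$,
\item $d_{F\cup A}(v)\le3$ for every non-terminal vertex $v\notin W$,
\item some $x\in[0,1]^A$ satisfies \eqref{cutineq} and
\begin{equation}\label{degineq}
x(\delta_A(v))\le1/4\qquad\text{for every }v\in W.
\end{equation}
\end{enumerate}
By assumption, $(\emptyset,E,V-T)$ is such a triple. Choose one with $|A|+|W|$ minimum. If $A=\emptyset$, then $(V,F)$ is the required subgraph. Suppose for a contradiction that $A\ne\emptyset$, and let $\bm x$ be a vertex of the polytope described in (iii).

An edge $e$ with $x(e)=0$ could be deleted from $A$. An edge $e$ with $x(e)>1/4$ has no end in $W$ by \eqref{degineq}, so it could be moved from $A$ to $F$. A vertex $v\in W$ with $d_A(v)\le3$ could be removed from $W$, by (i). The minimality of $|A|+|W|$ therefore gives
\begin{equation}\label{stuck}
0<x(e)\le1/4\quad\text{for every }e\in A,\qquad d_A(v)\ge4\quad\text{for every }v\in W.
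\end{equation}

Let $\bm{\mathcal L}$ be the laminar family given by Theorem~\ref{jain}. For $X\in\mathcal L$, the set $\delta_A(X)$ is not empty and $X$ is tight, so $x(\delta_A(X))$ is a positive integer. By \eqref{stuck}, none of the bounds $0\le x(e)\le1$ is attained. Since $x$ is a vertex, it follows that $|A|\le|\mathcal L|+|W|$. Put $\bm{\tau(v)}=d_A(v)-2$ for $v\in W$ and $\tau(v)=d_A(v)$ for $v\in V-W$. Then
\begin{equation}\label{upper}
\tau(V)=2|A|-2|W|\le2|\mathcal L|.
\end{equation}
Moreover, by \eqref{degineq} and \eqref{stuck}, every $v\in V$ satisfies
\begin{equation}\label{tokens}
\tau(v)\ge4x(\delta_A(v))\qquad\text{and}\qquad\tau(v)\ge\min\{2,d_A(v)\}.
\end{equation}
In particular $\tau(V)>0$, so $\mathcal L\neq\emptyset$ by \eqref{upper}.

\begin{cl}\label{cltokens}
Let $X\in\mathcal L$.
\begin{enumerate}[label=(\alph*)]
\item $\tau(X)\ge4$.
\item If $Y$ is a child of $X$, then $\tau(X-Y)\ge2$.
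\end{enumerate}
\end{cl}

\begin{proof}
(a) By \eqref{tokens}, we have $\tau(X)\ge4x(\delta_A(X))\ge4$.

(b) The sets $\delta_A(X)$ and $\delta_A(Y)$ are different, because their incidence vectors are linearly independent. As $x(\delta_A(X))-x(\delta_A(Y))$ is an integer, \eqref{stuck} shows that they cannot differ in exactly one edge. Every edge of their symmetric difference has an end in $X-Y$. Hence $\sum_{v\in X-Y}d_A(v)\ge2$, and \eqref{tokens} gives $\tau(X-Y)\ge2$.
\end{proof}

Let $n_0$, $n_1$ and $n_2$ be the numbers of members of $\mathcal L$ with no child, with one child, and with at least two children. Since $\mathcal L\neq\emptyset$, we have $n_2<n_0$. The members with no child and the sets $X-Y$, where $Y$ is the only child of $X$, are pairwise disjoint. By Claim~\ref{cltokens},
\[
\tau(V)\ge4n_0+2n_1>2(n_0+n_1+n_2)=2|\mathcal L|,
\]
which contradicts \eqref{upper}.
\end{proof}

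\subsection{Proofs of Theorems \ref{round} and \ref{rank}}\label{pfround}

\begin{proof}[Proof of Theorem \ref{round}]
Put $u(v)=1$ for $v\in T$ and let $M$ be a positive integer with $x\le M$. Let $\bm{G'}$ be the graph that has $u(v)$ copies of each vertex $v$ and, for each edge $e=ab$ of $G$, has $M$ parallel edges between each copy of $a$ and each copy of $b$. Give each of these edges the value $x'=x(e)/(Mu(a)u(b))$, which is at most $1$. For a copy $v'$ of a non-terminal vertex $v$, \eqref{r2} gives $x'(\delta(v'))=x(\delta(v))/u(v)\le1/4$.

By \eqref{r1} and the max-flow min-cut theorem, any two vertices of a group are joined in $G$ by a flow of value $\gamma t$ that respects the edge capacities $x$. Spreading the flow on each edge evenly over its copies gives a flow of the same value in $G'$ that respects $x'$. Hence $x'(\delta(X))\ge\gamma t$ for every vertex set $X$ of $G'$ that splits $\mathcal T$.

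By Theorem~\ref{trim}, $G'$ has a spanning subgraph $H$ in which $\mathcal T$ is $\gamma t$-edge-connected and all non-terminal vertices have degree at most $3$. By Theorem~\ref{lau}, $H$ has $t$ edge-disjoint Steiner forests. Take each of them inclusion-wise minimal. Then a non-terminal vertex has degree at least $2$ in each forest that contains it, so it lies in at most one of the forests. The image in $G$ of each forest contains a Steiner forest of $G$, and each $v\in V-T$ lies in at most $u(v)$ of these images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $G$ be the incidence graph of the hypergraph. Make each vertex of the hypergraph that belongs to no group a singleton group, and give capacity one to the vertices of $G$ that represent hyperedges. Let $X$ be a vertex set of $G$ that splits $\mathcal T$. Every hyperedge with a vertex in $X$ and a vertex outside $X$ contributes an edge to $\delta(X)$, so $d(X)\ge4\gamma rt$. Thus the constant vector $x\equiv1/(4r)$ satisfies \eqref{r1} and \eqref{r2}. The hyperedges used by the forests of the packing given by Theorem~\ref{round} form the required subhypergraphs.
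\end{proof}

\subsection{Proof of Theorem \ref{frac}}\label{pffrac}

Bounding the contacts between growing sets by means of sparse minors is an idea from~\cite{DHK}. Here we need to charge each vertex according to its degree in the forest, and this is where the bound $u\le t$ is used.

\begin{proof}
Let $\bm w:V\to\mathbb R_{\ge0}$ vanish on $T$, and put $\bm\omega=\sum_{v\in V-T}u(v)w(v)$. By the minimax theorem, it is enough to find, for every such $w$, a Steiner forest whose edge set $F$ satisfies
\[
\sum_{v\in V}w(v)d_F(v)\le\frac{8(c+1)}{k-2ct}\,\omega.
\]
The left-hand side is the length of $F$ for $\bm{\ell(ab)}=w(a)+w(b)$. As $k>0$, the empty set is not a separator, so $G$ has a Steiner forest. Run the growth process with the lengths $\ell$, let $q(\theta)$ be as in Theorem~\ref{growth}, and put $\bm L=\int_0^\infty q(\theta)\,d\theta$. By that theorem, it remains to prove that
\begin{equation}\label{goal}
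kL\le2ctL+4(c+1)\omega.
\end{equation}

Let $\bm{\mathcal S}$ be the family of sets $S$ that are active members during a time interval of positive length. We call this interval the \textit{lifetime} of $S$ and denote its length by $\bm{y(S)}$. The family $\mathcal S$ is laminar and $y(\mathcal S)=L$. For $S\in\mathcal S$, let
\[
\bm{C_S}=\{v\in V:\ \text{there is an edge }av\in\delta(S)\text{ with }w(a)\le w(v)\}.
\]
By \eqref{dualfeas} and $y(S)>0$, every edge of $\delta(S)$ has positive length. Hence $w$ is positive on $C_S$, and so $C_S\subseteq V-T$. Furthermore, $C_S$ covers $\delta(S)$ and $S$ splits $\mathcal T$. Thus $C_S$ is a separator and $u(C_S)\ge k$.

For $v\in V-T$, put
\[
\bm{\mathcal I_v}=\{S\in\mathcal S:v\in C_S\cap S\},\qquad\bm{\mathcal O_v}=\{S\in\mathcal S:v\in C_S-S\}.
\]
Then
\begin{equation}\label{charge}
kL\le\sum_{S\in\mathcal S}y(S)u(C_S)=\sum_{v\in V-T}u(v)\bigl(y(\mathcal I_v)+y(\mathcal O_v)\bigr).
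\end{equation}

\begin{cl}\label{clinner}
Every $v\in V-T$ satisfies $y(\mathcal I_v)\le2w(v)$.
\end{cl}

\begin{proof}
The members of $\mathcal I_v$ form a chain, which we may suppose non-empty. Let $S$ be the largest member and let $av\in\delta(S)$ satisfy $w(a)\le w(v)$. At the end of the lifetime of $S$, \eqref{dualfeas} gives $y(\mathcal I_v)\le r(v)\le\ell(av)\le2w(v)$.
\end{proof}

Now let $v\in V-T$ and $S\in\mathcal O_v$. Consider the largest value of $r(a)$ over the neighbours $a\in S$ of $v$ with $w(a)\le w(v)$. During the lifetime of $S$ this value increases at unit speed, and by \eqref{dualfeas} it does not exceed $2w(v)$. Let $\bm{I(v,S)}$ be the interior of the interval that it runs through. This is a subinterval of $(0,2w(v))$ of length $y(S)$. Let $\bm{m_v(\theta)}$ be the number of sets $S\in\mathcal O_v$ with $\theta\in I(v,S)$. We have
\begin{equation}\label{mv}
y(\mathcal O_v)=\int_0^\infty m_v(\theta)\,d\theta\qquad\text{and}\qquad m_v(\theta)=0\quad\text{for }\theta\ge2w(v).
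\end{equation}

\begin{cl}\label{clouter}
Let $\theta>0$ be a time at which no merge takes place. Then every $U\subseteq V-T$ satisfies
\[
\sum_{v\in U}m_v(\theta)\le2c\,q(\theta)+(2c+1)|U|.
\]
\end{cl}

\begin{proof}
Let $q=q(\theta)$ and let $A_1,\dots,A_q$ be the active members at time $\theta$. Start with $B_i=A_i$ and follow the process from time $\theta$ on. Whenever an edge $ab$ merges a member that contains $a$ and some $A_j$ with a member $Y$ that contains $b$ and no $A_j$, add $Y$ to the set $B_i$ that contains $a$. This rule maintains the following properties, which also show that it is well defined. The sets $B_i$ are disjoint and induce connected subgraphs. A member that contains no $A_i$ meets no $B_i$. Every other member $S$ is the union of the sets $B_i$ with $A_i\subseteq S$.

A union of inactive members is inactive. So every set $S$ that is an active member at some time not before $\theta$ contains some $A_i$. Since the sets $B_i$ only grow, at the end of the process every such $S$ satisfies
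\begin{equation}\label{covered}
S\subseteq\bigcup_{i:\,A_i\subseteq S}B_i.
\end{equation}

Let $v\in U$. If $S\subsetneq S'$ both belong to $\mathcal O_v$, then the lifetime of $S$ precedes that of $S'$, so $I(v,S)$ lies to the left of $I(v,S')$. As $\mathcal S$ is laminar, the sets counted by $m_v(\theta)$ are therefore pairwise disjoint. Each of them is an active member at some time not before $\theta$, because $r$ never exceeds the current time. Each of them also contains a neighbour of $v$. By \eqref{covered}, at least $m_v(\theta)$ of the sets $B_i$ contain a neighbour of $v$. The claim now follows from Lemma~\ref{minorlemma}.
\end{proof}

Apply Claim~\ref{clouter} to $U=\{v\in V-T:u(v)\ge s,\ 2w(v)>\theta\}$ for $s=1,\dots,t$ and add the resulting inequalities. By $u\le t$ and \eqref{mv}, for all but finitely many $\theta>0$ we get
\[
\sum_{v\in V-T}u(v)m_v(\theta)\le2ct\,q(\theta)+(2c+1)\sum_{v:\,2w(v)>\theta}u(v).
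\]
Integrating over $\theta$ and using \eqref{mv} again, we obtain
\[
\sum_{v\in V-T}u(v)y(\mathcal O_v)\le2ctL+2(2c+1)\omega.
\]
Together with \eqref{charge} and Claim~\ref{clinner}, this gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

\begin{proof}
Turn each non-terminal vertex of capacity greater than $t$ into a singleton group. Every separator of the new instance is a separator of the old one, and every packing of $t$ Steiner forests in the new instance is a packing in the old one. The graph is unchanged. Hence we may assume that $u\le t$.

Since $c\ge1$ and $\gamma\ge1$, we have $k-2ct\ge64\gamma ct\ge32\gamma(c+1)t$. Let $z$ be given by Theorem~\ref{frac} and put $x=\gamma tz$. If $X$ splits $\mathcal T$, then every Steiner forest has an edge in $\delta(X)$, so $x$ satisfies \eqref{r1}. For $v\in V-T$, we have
\[
x(\delta(v))\le\gamma t\cdot\frac{8(c+1)}{32\gamma(c+1)t}\,u(v)=\frac{u(v)}4,
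\]
so $x$ satisfies \eqref{r2}. Theorem~\ref{round} now gives a packing of $t$ Steiner forests.
\end{proof}

\end{document}
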